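\documentclass{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\I{\mathcal{I}}
\def\rk{\mathrm{rk}\,}

\begin{document}
\begin{center}
{\Large\bf Resonant integrals and the exact degree of superintegrability\\[4pt]
for the near horizon extremal Myers--Perry black hole}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We find the exact number of functionally independent integrals of the spherical mechanics of a massive particle near the horizon of an extremal Myers--Perry black hole, for any dimension and any nonzero rotation parameters. This number jumps when the parameters obey an arithmetic resonance condition, which is possible precisely for $d\geq13$. We also determine the Killing tensors of all ranks of the near horizon metric. Irreducible tensors of rank three or four never occur, while in each $d\geq 13$ every rank from five onwards is realized by some black hole. The reduced model with fixed azimuthal momenta is shown to have no independent integrals beyond the known ones, for any values of its parameters.
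\end{abstract}

\section{Introduction}

A particle near the horizon of an extremal black hole has $SO(2,1)$ symmetry. The Casimir element of this group governs the angular motion and defines the spherical mechanics \cite{ar,gal}. For the Myers--Perry black hole \cite{mp} with equal rotation parameters, Galajinsky, Nersessian and Saghatelian \cite{gns} studied the reduced model in which the azimuthal momenta become coupling constants. They found it to be maximally superintegrable in odd dimensions and one integral short of that in even dimensions.\footnote{Integrals of motion are assumed smooth, but not necessarily polynomial in the momenta. They are called functionally independent if their differentials are linearly independent on a dense open set. A Killing tensor is identified with the corresponding homogeneous polynomial in the momenta. It is irreducible if it is not a polynomial in Killing tensors of lower rank.}

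Unequal rotation parameters were treated later. Hakobyan, Nersessian and Sheikh-Jabbari \cite{hns} separated the variables in odd dimensions. Demirchian, Nersessian, Sadeghian and Sheikh-Jabbari \cite{dnss} covered all dimensions and constructed the extra integrals which appear when some of the parameters coincide. Related results on the unitary generators and on second rank Killing tensors are given in \cite{orekhov,chern}. These constructions bound the number of integrals from below. It was asked in \cite{hns} whether special rotation parameters give rise to integrals of higher order. The existence of independent Killing tensors of higher rank was left open in \cite{dnss} and considered unlikely in \cite{dem}. Such tensors are hard to find in vacuum. For instance, the Ricci-flat examples of \cite{cg} have two time directions.

In this paper we answer both questions. Let $d=2N+1+\sigma\geq4$ with $\sigma=0$ or $1$, and measure the rotation parameters $a_1,\dots,a_N>0$ in units of the horizon radius. Suppose that they take $p$ distinct values, of which $q$ occur more than once. With the $q$ repeated values $a_\alpha$ we associate the lattice
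\be\label{lattice}
\Lambda=\Big\{n\in\mathbb{Z}^q:\quad \sum_\alpha\frac{n_\alpha a_\alpha}{1+a_\alpha^2}=0,\quad \sum_\alpha\frac{n_\alpha a_\alpha}{(1+a_\alpha^2)^2}=0\Big\},
\ee
and we call the black hole resonant if $\Lambda\neq0$. We prove three statements.

First, the spherical mechanics of a massive particle, which has $d-2$ degrees of freedom, possesses exactly
\be\label{count}
\mathcal{N}=4N-1+\sigma-2p-q+\rk\Lambda
\ee
functionally independent integrals. Second, the reduced model, which has $N-1+\sigma$ degrees of freedom, possesses exactly
\be\label{countred}
\mathcal{N}_{red}=2N-1+\sigma-p-q
\ee
of them, for all values of the couplings. The main result of \cite{gns} is the case $p=q=1$ of (\ref{countred}). Third, every Killing tensor of the near horizon metric is a polynomial in the known Killing vectors, the known second rank tensors, and explicit new tensors $\mathcal{W}_n$ of rank $|n|=\sum_\alpha|n_\alpha|$, where $n\in\Lambda$. As a consequence, in each $d\geq13$ this family of Lorentzian vacuum solutions contains metrics with an irreducible Killing tensor of any prescribed rank $\geq5$.

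Sect.~2 describes the metric and its isometries. In Sect.~3 we separate the variables and explain how the action variables bound the number of integrals. In Sect.~4 we construct the new integrals, show that resonant black holes exist and prove (\ref{count}). Sect.~5 contains the proof of (\ref{countred}), and Sect.~6 the classification of Killing tensors. Sect.~7 compares the results with earlier counts and lists some open problems.

\section{Near horizon metric and its symmetries}

For a horizon of unit radius the extremality condition is
\be\label{extr}
\sum_{i=1}^N\frac1{m_i}=1-\frac\sigma2,\qquad m_i=1+a_i^2 .
\ee
It forces all $a_i$ to be nonzero, and reflections make them positive. For $\sigma=1$ we put $m_{N+1}=1$. The near horizon metric is the vacuum solution \cite{fklr,dnss}
\be\label{metric}
ds^2=\frac Fb\Big(-r^2dt^2+\frac{dr^2}{r^2}\Big)+\sum_{i=1}^{N+\sigma}m_i\,d\mu_i^2+\sum_{i=1}^Nm_i\mu_i^2\vartheta_i^2+\frac1F\Big(\sum_{i=1}^Na_i\mu_i^2\vartheta_i\Big)^2,
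\ee
where $\sum_{i=1}^{N+\sigma}\mu_i^2=1$, $\vartheta_i=d\phi_i+k_ir\,dt$, and
\be
F=\sum_{i=1}^{N+\sigma}\frac{\mu_i^2}{m_i},\qquad c_i=\frac{a_i}{m_i},\qquad b=2\sum_{i=1}^Nc_i^2,\qquad k_i=\frac{2c_i}{b\,m_i}.
\ee
We consider it for all $t$, all $r>0$ and on the whole sphere $S^{d-2}$.

Introduce Cartesian coordinates $y_A$, $A=1,\dots,d-1$, on this sphere by $z_i=y_{2i-1}+\mathrm{i}y_{2i}=\mu_ie^{\mathrm{i}\phi_i}$, with $y_{d-1}=\mu_{N+1}$ for $\sigma=1$. We write $m_A$ for the value of $m_i$ attached to $y_A$, and set
\be
L_{AB}=y_Ap_B-y_Bp_A,\qquad \chi=\sum_ic_ip_{\phi_i},\qquad \kappa=\sum_ik_ip_{\phi_i}.
\ee
The conformal generators and their Casimir element are
\begin{gather}
H=p_t,\qquad D=tp_t-rp_r,\qquad K=\Big(t^2+\frac1{r^2}\Big)p_t-2trp_r-\frac{2\kappa}r,\nonumber\\
\mathcal{C}=HK-D^2=\Big(\frac{p_t}r-\kappa\Big)^2-r^2p_r^2-\kappa^2.\label{conf}
\end{gather}

The angular part of (\ref{metric}) is a rank one modification of the ellipsoid metric $\sum m_Ady_A^2$. The inverse of the latter is $\sum p_A^2/m_A-F^{-1}(\sum y_Ap_A/m_A)^2$, and the modification subtracts $\chi^2$ from it. By the Lagrange identity,
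\be\label{geo}
\mathcal{H}\equiv g^{\mu\nu}p_\mu p_\nu=\frac1F\Big[\sum_{A<B}\frac{L_{AB}^2}{m_Am_B}-b\,(\mathcal{C}+\kappa^2)\Big]-\chi^2 .
\ee

Let $e_1<\dots<e_s$ be the distinct values of $m_A$, so that $s=p+\sigma$. The coordinates with $m_A=e_\alpha$ form the block $\alpha$. For $\sigma=1$ the first block consists of $y_{d-1}$ alone. Each of the other $p$ blocks, called rotating, consists of $l_\alpha$ two-planes. It is simple if $l_\alpha=1$ and multiple if $l_\alpha\geq2$. We denote by $c_\alpha$, $k_\alpha$ the common values of $c_i$, $k_i$ in a rotating block, and define
\be
\rho_\alpha^2=\sum_{A\in\alpha}y_A^2,\qquad L_\alpha^2=\sum_{A<B;\ A,B\in\alpha}L_{AB}^2,\qquad J_\alpha=\sum_{i\in\alpha}p_{\phi_i}.
\ee
Thus $L_\alpha=|J_\alpha|$ for a simple block, and $L_1=0$ for $\sigma=1$.

With $P_i=p_{2i-1}+\mathrm{i}p_{2i}$, the $L_{AB}$ inside a rotating block are spanned by
\be
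E_{ij}=z_i\bar P_j-P_i\bar z_j,\qquad W_{ij}=z_iP_j-z_jP_i,\qquad \bar W_{ij},\qquad i,j\in\alpha .
\ee
All of them commute with $F$ and with the sum over $A<B$ in (\ref{geo}). Moreover,
\be\label{charge}
\{E_{ij},J_\alpha\}=0,\qquad\{W_{ij},J_\alpha\}=2\mathrm{i}W_{ij},\qquad W_{ij}\bar W_{kl}=E_{ik}E_{jl}-E_{il}E_{jk}.
\ee
The $E_{ij}$ generate the known $U(l_\alpha)$ isometries. The $W_{ij}$ are not conserved, because they do not commute with $\chi$ and $\kappa$.

\section{Spherical mechanics}

For a particle of mass $m_0$, Eq.~(\ref{geo}) can be written as
\be\label{shell}
F(\mathcal{H}+m_0^2)=b\,(\I-\mathcal{C}),
\ee
where
\be\label{sph}
\I=\frac hb-\kappa^2,\qquad h=\sum_{A<B}\frac{L_{AB}^2}{m_Am_B}+\gamma F,\qquad\gamma=m_0^2-\chi^2 .
\ee
The function $\I$ on $T^*S^{d-2}$ is the Hamiltonian of the spherical mechanics.

Its separability is known \cite{hns,dnss}. We rederive it from the generating function of the Neumann system \cite{moser,dh}, since this is the form needed below. Put
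\begin{gather}
U(\lambda)=\sum_\alpha\frac{\rho_\alpha^2}{e_\alpha-\lambda},\nonumber\\
\Phi(\lambda)=U(\lambda)\Big(\gamma+\sum_A\frac{p_A^2}{m_A-\lambda}\Big)-\Big(\sum_A\frac{y_Ap_A}{m_A-\lambda}\Big)^2 .\label{Phi}
\end{gather}
Then $U(0)=F$ and $\Phi(0)=h$. In partial fractions,
\be\label{pf}
\Phi(\lambda)=\sum_\alpha\Big[\frac{L_\alpha^2}{(e_\alpha-\lambda)^2}+\frac{f_\alpha}{e_\alpha-\lambda}\Big],\qquad
f_\alpha=\gamma\rho_\alpha^2+\sum_{A\in\alpha,\,B\notin\alpha}\frac{L_{AB}^2}{m_B-e_\alpha},
\ee
with $\sum_\alpha f_\alpha=\gamma$.

As coordinates we take a point of the unit sphere $S^{2l_\alpha-1}$ in each rotating block, together with the zeros $\lambda_a\in(e_a,e_{a+1})$ of $U$, where $a=1,\dots,s-1$. Since $\rho_\alpha^2$ is a constant multiple of $\prod_a(e_\alpha-\lambda_a)$, the momentum conjugate to $\lambda_a$ is $\pi_a=-\frac12\sum_Ay_Ap_A/(m_A-\lambda_a)$. Hence
\be\label{sep}
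4\pi_a^2=-\Phi(\lambda_a).
\ee
These are separation relations of St\"ackel type. It follows that $f_\alpha$, $L_\alpha^2$ and $J_\alpha$ are in involution and commute with $\I$. Also, $s-1$ of the $f_\alpha$ are independent as functions of the $\pi_a$.

On the tori considered below, each $\lambda_a$ oscillates over a single interval on which $\Phi\leq0$. The corresponding action variable is
\be\label{action}
I_a=\frac1{2\pi}\int\sqrt{-\Phi}\,d\lambda=-\frac1{4\pi\mathrm{i}}\oint\sqrt\Phi\,d\lambda .
\ee
The contour encircles the interval counterclockwise, and $\sqrt\Phi=\mathrm{i}\sqrt{-\Phi}$ on its upper side.\footnote{When the motion crosses a hyperplane $\mu_i=0$, a cycle of the torus may cover this contour twice. This doubles an action and is immaterial, because we only use rational linear relations among the actions.}
Inside a rotating block, $L_\alpha^2$ separates in spherical coordinates. As shown in \cite{gns}, the actions are the $p_{\phi_i}$ and $l_\alpha-1$ latitudinal actions $I'_{\alpha k}$, and
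\be\label{Lact}
L_\alpha=2\sum_kI'_{\alpha k}+\sum_{i\in\alpha}|p_{\phi_i}| .
\ee

Our upper bounds rest on a classical argument going back to Poincar\'e. Consider a connected open family of Liouville tori \cite{arnold} on which the Hamiltonian is analytic in the actions. Let $\delta$ denote the derivative along a constant rational vector in the space of actions. We call this direction \emph{flat} if $\delta\I$ vanishes identically.

Expand an integral $G$ in a Fourier series in the angle variables. The harmonics are labelled by integer directions $\delta$, and $\{G,\I\}=0$ means that $G_\delta\,\delta\I=0$. If $\delta$ is not flat, then $\delta\I\neq0$ on a dense set and so $G_\delta=0$. Thus all integrals depend only on the actions and on the flat combinations of the angles, which gives
\be\label{bound}
\#\,\mbox{independent integrals}\ \leq\ \#\,\mbox{degrees of freedom}+\dim_{\mathbb{Q}}\{\mbox{flat directions}\}.
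\ee
One open family of tori suffices for this bound, and we are free to choose it.

\section{Spherical mechanics and resonant black holes}

\subsection{New integrals of motion}

The simplest case is $d=13$ with $a_1=a_2$, $a_3=a_4$ and $a_5=a_6$. By (\ref{charge}), the quintic function
\be\label{quintic}
W_{12}^2\,\bar W_{34}^2\,W_{56}
\ee
commutes with $\chi$ if $2c_1-2c_3+c_5=0$, and with $\kappa$ if $2k_1-2k_3+k_5=0$. When both conditions hold, it commutes with every ingredient of (\ref{geo}) and (\ref{sph}). It is then conserved, although none of its factors is.

In general, for $n\in\mathbb{Z}^q$ let $\mathcal{W}_n$ be any product which contains, for each multiple block, $n_\alpha$ factors $W_{ij}$ if $n_\alpha\geq0$ and $|n_\alpha|$ factors $\bar W_{ij}$ otherwise, with $i<j$ in $\alpha$. Then
\be
\{\mathcal{W}_n,\chi\}=2\mathrm{i}\Big(\sum_\alpha n_\alpha c_\alpha\Big)\mathcal{W}_n,\qquad
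\{\mathcal{W}_n,\kappa\}=2\mathrm{i}\Big(\sum_\alpha n_\alpha k_\alpha\Big)\mathcal{W}_n .
\ee
Both brackets vanish exactly when $n\in\Lambda$. For such $n$, the real and imaginary parts of $\mathcal{W}_n$ are integrals of the spherical mechanics and Killing tensors of (\ref{metric}) of rank $|n|$.

Let $\mathcal{A}$ be the algebra of those polynomials in the $L_{AB}$ inside the blocks which commute with $\chi$ and $\kappa$. It is spanned by the monomials in $E,W,\bar W$ whose net charge lies in $\Lambda$. By the last identity in (\ref{charge}), it is generated by the $E_{ij}$ and the $\mathcal{W}_n$ with $n\in\Lambda$.

The $L_{AB}$ of one block specify an oriented great circle on $S^{2l_\alpha-1}$ and the speed along it, so $4l_\alpha-3$ of them are independent. This gives $4N-3p$ functions for all blocks together. The closure of the group generated by $\chi$ and $\kappa$ acts on them as a torus of dimension $q-\rk\Lambda$, with finite generic stabilizers. Invariant polynomials of a compact group separate its orbits, so $\mathcal{A}$ contains $4N-3p-q+\rk\Lambda$ independent functions. Adding $s-1=p+\sigma-1$ of the $f_\alpha$, we obtain as many independent integrals as stated in (\ref{count}).

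\subsection{Existence of resonances}

For a multiple block (\ref{extr}) gives $a_\alpha\geq1$. Therefore
\be
\frac1{e_\alpha}=u(c_\alpha),\qquad k_\alpha=\frac2b\,\psi(c_\alpha),\qquad u(c)=\frac{1-\sqrt{1-4c^2}}2,\qquad\psi(c)=c\,u(c).
\ee
On $[0,\frac12]$ the function $u$ is strictly increasing, and $\psi=c^3+c^5+2c^7+\dots$ is strictly convex. The ratios $k_\alpha/c_\alpha$ are distinct. Hence $\Lambda=0$ for $q\leq2$, and $\rk\Lambda\leq q-2$ otherwise. A resonance thus requires $N\geq6$, that is, $d\geq13$.

A nonzero $n\in\Lambda$ amounts to two lists of positive numbers $c_\alpha$, of total length $|n|$ and with no common entry, which have equal sums and equal sums of $\psi$. Neither list can have length one, because $\psi(c+c')>\psi(c)+\psi(c')$. If both had length two, one pair would lie strictly between the members of the other, contradicting strict convexity. Therefore
\be\label{five}
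|n|\geq5\qquad\mbox{for all nonzero } n\in\Lambda .
\ee

Conversely, fix any $d\geq13$ and any integer $j\geq2$. Split the $N$ planes into three blocks of sizes $l,l',l''\geq2$, and choose their parameters $c,c',c''$ in the form
\be
c=x\,c'',\qquad c'=\frac{1+jx}2\,c'',\qquad 0\leq x\leq\frac1j .
\ee
Then $jc-2c'+c''=0$. The extremality condition reads $lu(c)+l'u(c')+l''u(c'')=1-\sigma/2$. Its left hand side increases strictly with $c''$, vanishes at $c''=0$ and exceeds $1$ at $c''=\frac12$. So it defines a continuous function $c''(x)\in(0,\frac12)$.

The remaining resonance condition is $Z(x)\equiv j\psi(c)-2\psi(c')+\psi(c'')=0$. At the endpoints,
\be
Z(0)=c''\,[u(c'')-u(c''/2)]>0,\qquad Z(1/j)=c''\,[u(c''/j)-u(c'')]<0 .
\ee
Hence $Z$ has an interior zero, at which $0<c<c'<c''<\frac12$. Since $\rk\Lambda\leq1$, this is an extremal black hole with
\be\label{exist}
\Lambda=\mathbb{Z}\,(j,-2,1).
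\ee
The shortest nonzero vectors of $\Lambda$ have $|n|=j+3$. The choice $d=13$, $j=2$ gives (\ref{quintic}).

There are also examples with rational parameters. In $d=15$ the values $a_i=(2,2,3,3,7,7,\frac43)$ satisfy (\ref{extr}), and $n=(7,-21,25)$ belongs to $\Lambda$:
\be
7\cdot\frac25-21\cdot\frac3{10}+25\cdot\frac7{50}=0,\qquad 7\cdot\frac2{25}-21\cdot\frac3{100}+25\cdot\frac7{2500}=0 .
\ee
Thus $W_{12}^7\bar W_{34}^{21}W_{56}^{25}$ is a Killing tensor of rank $53$.

\subsection{Absence of further integrals}

We now apply (\ref{bound}) with $m_0>0$, in the region where all $p_{\phi_i}>0$. The Hamiltonian depends on the actions only through the $I_a$, the $L_\alpha$ of the rotating blocks and the $J_\alpha$ of the multiple blocks. By (\ref{Lact}) these are $s-1+p+q$ independent integer combinations of the actions. We claim that a direction is flat if and only if
\be\label{flat}
\delta I_a=0,\qquad\delta L_\alpha=0,\qquad\delta\chi=\delta\kappa=0 .
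\ee
These conditions are clearly sufficient. They say that the $\delta J_\alpha$ of the multiple blocks form a vector of $\Lambda\otimes\mathbb{Q}$ and that the other $s-1+p$ variations vanish. They define a space of dimension $d-2-(s-1+p+q)+\rk\Lambda$, so the claim turns (\ref{bound}) into the upper bound (\ref{count}).

To prove necessity, we use the tori close to motions with constant $\rho_\alpha$. Choose numbers $\rho_\alpha>0$ for the rotating blocks with $\sum\rho_\alpha^2=1$, and put $\rho_1=0$ if $\sigma=1$. Choose $\beta$ and $\gamma$ such that $\beta-\gamma\lambda>0$ on $[e_1,e_s]$. The function
\be\label{eq}
\Phi_*(\lambda)=w(\lambda)^2\,U(\lambda)^2,\qquad w(\lambda)=\sqrt{\beta-\gamma\lambda},
\ee
has the form (\ref{pf}) with $L_\alpha=\rho_\alpha^2w(e_\alpha)$. Its intervals of oscillation have shrunk to points $\lambda_a^*$. These are the zeros of $U$, supplemented by $\lambda_1^*=e_1$ if $\sigma=1$. We also write $J_\alpha=\tau_\alpha L_\alpha$, where $\tau_\alpha=1$ for a simple block and $\tau_\alpha\in(0,1)$ is arbitrary for a multiple one. The resulting family of data $(\Phi_*,J)$ is connected.

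For $\Phi$ near $\Phi_*$, the contours in (\ref{action}) can be taken to be fixed small circles about the $\lambda_a^*$. So the $I_a$ are analytic in the coefficients of $\Phi$, and at $\Phi_*$
\be
\delta I_a=-\frac14\,\mathop{\rm Res}_{\lambda=\lambda_a^*}\frac{\delta\Phi}{wU}.
\ee
The rational function $\delta\Phi/U$ tends to $\delta\gamma$ at infinity. Its poles are simple and lie at the $\lambda_a^*$ and at the $e_\alpha$ of the rotating blocks. Reading off the residues, we find
\be\label{var}
\frac{\delta\Phi(\lambda)}{U(\lambda)}=\delta\gamma+\sum_a\frac{4w(\lambda_a^*)\,\delta I_a}{\lambda_a^*-\lambda}+\sum_\alpha\frac{2w(e_\alpha)\,\delta L_\alpha}{e_\alpha-\lambda}.
\ee
In particular, $(I_a,L_\alpha,\gamma)$ are analytic local coordinates on the space of functions $\Phi$ near $\Phi_*$. Small positive $I_a$ correspond to regular tori.

Suppose that $\delta\I=0$ on an open set of such tori for a given $m_0>0$. Since $\I$ is homogeneous in the actions and $m_0$ jointly, the relation also holds on an open set of data $(\Phi,J)$ in which $m_0^2=\gamma+\chi^2$ varies freely. By analytic continuation it holds on the whole family (\ref{eq}). Now set $\lambda=0$ and $\delta\gamma=-2\chi\,\delta\chi$ in (\ref{var}). This gives
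\be\label{res}
\frac{b\,\delta\I}{2F}=\sum_aw(\lambda_a^*)\frac{2\,\delta I_a}{\lambda_a^*}+\sum_\alpha w(e_\alpha)\Big[\frac{\delta L_\alpha}{e_\alpha}-\tau_\alpha\rho_\alpha^2\Big(c_\alpha\,\delta\chi+\frac{b\,k_\alpha}F\,\delta\kappa\Big)\Big]=0,
\ee
where $\alpha$ runs over the rotating blocks.

Fix $\rho_\alpha$ and $\tau_\alpha$, and vary $\beta$ and $\gamma$. The functions $\sqrt{\beta-\gamma x}$ with distinct $x$ have distinct branch points and are linearly independent. Hence $\delta I_a=0$, and each square bracket in (\ref{res}) vanishes for all admissible $\rho$ and $\tau$.

If $p\geq2$, the limit $\rho_\alpha\to0$ gives $\delta L_\alpha=0$. Since $F=\sum\rho_\alpha^2/e_\alpha$ is not constant, it then follows that $\delta\chi=\delta\kappa=0$.

If $p=1$, we drop the label of the rotating block. Then $\rho=1$ and $F=1/e$, so that
\be
\delta L=\tau e\,(c^2+b\,e\,k^2)\,\delta J .
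\ee
For a multiple block $\tau$ is arbitrary, whence $\delta L=\delta J=0$. A simple block means $d=4$, where $\delta L=\delta J$, $e=2$, $c=b=\frac12$ and $k=1$. The relation becomes $\delta J=\frac52\delta J$, and again $\delta J=0$. This proves (\ref{flat}) and hence (\ref{count}).

We record a consequence for use in Sect.~6. If $\delta$ is not flat, then on any open set of the above tori
\be\label{nonres}
(\delta\I)^2-j^2\,\I\not\equiv0\qquad\mbox{for every integer } j .
\ee
For $j=0$ this has just been shown. For $j\neq0$, the identity $(\delta\I)^2=j^2\I$ is homogeneous and would extend to the family (\ref{eq}) as before. But at $\beta=0$, $\gamma<0$ one has $h=0$ and $\I=-\kappa^2<0$, a contradiction.

\section{Reduced spherical mechanics}

The reduction $p_{\phi_i}\to g_i$ makes $\gamma$, $\kappa$ and the $L_\alpha$ of the simple blocks constant, and we may take $h$ as the Hamiltonian. We allow arbitrary real $g_i$ and $\gamma$. If $g_i=0$, the coordinate $\mu_i$ takes both signs.

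By \cite{gns}, the reduced Hamiltonian $L_\alpha^2$ of a multiple block has $2l_\alpha-3$ independent integrals. Together with $s-1$ of the $f_\alpha$, they give $2N-1+\sigma-p-q$ independent integrals of $h$. This is the construction of \cite{dnss}. By (\ref{bound}), Eq.~(\ref{countred}) will follow once we show that every flat direction has $\delta I_a=\delta L_\alpha=0$.

For $s=1$ this is evident, since $h=L_1^2/e_1^2+\gamma/e_1$. Let $s\geq2$. The argument of Sect.~4.3 does not apply, because the couplings can no longer be varied. We pass instead to high energies and then approach a separatrix, in the spirit of Kn\"orrer's study of geodesics on an ellipsoid \cite{kn}.

\subsection{High energy limit}

Consider the following functions of the form (\ref{pf}), with $L_\alpha=0$ and $\gamma=0$:
\be\label{Phi0}
\Phi_0=\ell^2R^2,\qquad R^2=\frac1{(\lambda-e_1)(\lambda-e_s)}\prod_{j=2}^{s-1}\frac{\lambda-\nu_j}{\lambda-e_j},\qquad\ell>0,\quad e_j<\nu_j<e_{j+1}.
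\ee
Their intervals of oscillation are the disjoint segments $[\nu_a,e_{a+1}]$, where $\nu_1=e_1$. The branch $R\sim-1/\lambda$ is holomorphic off these segments and equals $\mathrm{i}|R|$ on the upper side of each of them.

Put $\Delta=\prod_\alpha(\lambda-e_\alpha)$. The polynomial $\Delta^2\Phi_0$ has simple roots, and $\Delta^2\Phi\geq0$ at each $e_\alpha$ whenever $L_\alpha^2\geq0$. So every nearby $\Phi$ with $L_\alpha^2\geq0$ has one interval of oscillation in each $[e_a,e_{a+1}]$.

Define $\hat I_a$ by the integral (\ref{action}) over a fixed contour around $[\nu_a,e_{a+1}]$. It is analytic in $f_\alpha$ and $L_\alpha^2$ near $\Phi_0$. The contour now also encloses the adjacent poles of $\sqrt\Phi$, whose residues are $-L_\alpha$. Therefore
\be
\hat I_1=I_1+\tfrac12(L_1+L_2),\qquad\hat I_a=I_a+\tfrac12L_{a+1}\quad(a\geq2).
\ee

A variation of $\Phi_0$ at fixed $L_\alpha^2$ and $\gamma$ has the form $S/\Delta$, where $S$ is a polynomial of degree at most $s-2$. If the variation preserves all $\hat I_a$, then $\int S\,d\lambda/(\Delta|R|)$ vanishes over each of the $s-1$ segments. Then $S$ has a zero inside each of them, so $S=0$. Consequently $(\hat I_a,L_\alpha^2,\gamma)$ are analytic local coordinates near $\Phi_0$. In these coordinates
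\be
h(v\hat I,v^2L^2,v^2\gamma)=v^2\,h(\hat I,L^2,\gamma),\qquad v>0 .
\ee

Take a small ball $\mathcal{B}$ around $\hat I(\Phi_0)$ and a small $\eta>0$. Consider the tori of the reduced model such that, for some sufficiently large $v$, one has $\hat I\in v\mathcal{B}$ and $\sum_{i\in\alpha}|g_i|<L_\alpha<v\eta$ for all multiple blocks. They form a connected open family. A flat direction on it obeys
\be\label{flatred}
\sum_a\frac{\partial h}{\partial\hat I_a}\,\delta\hat I_a+2\sum_{\alpha\ {\rm multiple}}L_\alpha\frac{\partial h}{\partial(L_\alpha^2)}\,\delta L_\alpha=0 .
\ee
Divide by $v$, use homogeneity and let $v\to\infty$. The couplings scale away. Thus (\ref{flatred}) holds for $\hat I\in\mathcal{B}$ and $0\leq L_\alpha<\eta$ in the multiple blocks, with $\gamma$ and the remaining $L_\alpha$ equal to zero. Setting all $L_\alpha=0$ and continuing analytically, we see that the first sum in (\ref{flatred}) vanishes on the whole family (\ref{Phi0}).

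\subsection{Absence of resonances}

We first show that $\delta\hat I_a=0$. On the family (\ref{Phi0}) the residue at infinity gives $\ell=2\sum_a\hat I_a$, while $h=\ell^2\prod_{j=2}^{s-1}\nu_j/\prod_\alpha e_\alpha$. The vanishing of the first sum in (\ref{flatred}) therefore reads
\be\label{logrel}
2\,\frac{\delta\ell}\ell+\sum_{j=2}^{s-1}\frac{\delta\nu_j}{\nu_j}=0 .
\ee
For $s=2$ this already gives $\delta\hat I_1=0$. For $s\geq3$ and $j=2,\dots,s-1$, introduce the partial sums
\be
Q_j=\hat I_1+\dots+\hat I_{j-1}=\ell\,t_j(\nu),\qquad t_j=\frac1{2\pi}\,{\rm Im}\int_0^{x_j}R\,d\lambda .
\ee
The path runs in the upper half plane and ends at any point $x_j$ of the gap $(e_j,\nu_j)$, where $R$ is real. We take $x_j$ to be the midpoint of the gap and use the broken line $0\to\mathrm{i}\to x_j+\mathrm{i}\to x_j$. Then
\be
M_{jk}\equiv\frac{\partial t_j}{\partial\nu_k}=-\frac1{4\pi}\,{\rm Im}\int_0^{x_j}\frac{R\,d\lambda}{\lambda-\nu_k}.
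\ee

Let all $\epsilon_j=\nu_j-e_j$ tend to zero. On the last leg of the path $|\lambda-\nu_j|=|\lambda-e_j|$, so $R$ is uniformly bounded along the path. Hence $M_{jk}=O(1)$ for $k\neq j$. For $k=j$ and $\lambda=x_j+\mathrm{i}y$ one has
\be
\frac R{\lambda-\nu_j}=\frac{C_j+o(1)+O(y)}{\sqrt{y^2+\epsilon_j^2/4}},\qquad C_j=\frac1{\sqrt{(e_j-e_1)(e_s-e_j)}},
\ee
which gives $M_{jj}=\frac1{4\pi}(C_j+o(1))\log(1/\epsilon_j)$.

The rates of these divergences can be chosen independently. Take $\epsilon_j=\exp(-4\pi\Omega/(C_j\xi_j))$ with arbitrary $\xi_j>0$ and $\Omega\to\infty$. Then $M^{-1}=\Omega^{-1}({\rm diag}\,\xi_j+o(1))$. At $\ell=1$,
\be
\delta\nu=M^{-1}(\delta Q-t\,\delta\ell),
\ee
where $\delta Q_j$ and $\delta\ell$ are constants and $0<t_j<\frac12$. Thus $\delta\nu\to0$, and (\ref{logrel}) gives $\delta\ell=0$. Multiplying (\ref{logrel}) by $\Omega$ and passing to the limit, we get $\sum_j\xi_j\,\delta Q_j/e_j=0$ for all positive $\xi_j$. Hence $\delta Q_j=0$, and all $\delta\hat I_a$ vanish.

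Only the second sum is now left in (\ref{flatred}). Keeping one $L_\alpha$ nonzero and then letting it tend to zero, we obtain $\delta L_\alpha\cdot\partial h/\partial(L_\alpha^2)=0$ at $\Phi_0$. It remains to check that this derivative is nonzero. At fixed $\hat I$ and $\gamma$,
\be
\frac{\partial\Phi}{\partial(L_\alpha^2)}=\frac{S(\lambda)}{(\lambda-e_\alpha)\Delta(\lambda)},\qquad\deg S\leq s-1,\qquad S(e_\alpha)\neq0,
\ee
and the integrals of $S/((\lambda-e_\alpha)\Delta R)$ around all $s-1$ segments vanish. Their sum is given by the residue at infinity, so in fact $\deg S\leq s-2$.

Exactly $s-2$ of the segments do not have $e_\alpha$ as an endpoint. For these the contour integral reduces to a convergent real integral, so $S$ has a zero inside each of them. These are all the zeros of $S$, and they are positive. Therefore $S(0)\neq0$, that is, $\partial h/\partial(L_\alpha^2)\neq0$. We conclude that $\delta L_\alpha=0$ and $\delta I_a=0$, which proves (\ref{countred}).

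\section{Killing tensors of arbitrary rank}

Replacing $m_0^2$ by $-\mathcal{H}$ turns the $f_\alpha$ into second rank Killing tensors of (\ref{metric}), as is seen from (\ref{shell}). We keep the same notation for them. They obey
\be\label{rel}
\sum_\alpha f_\alpha=-\mathcal{H}-\chi^2,\qquad\Phi(0)=\sum_\alpha\Big(\frac{L_\alpha^2}{e_\alpha^2}+\frac{f_\alpha}{e_\alpha}\Big)=b\,(\mathcal{C}+\kappa^2).
\ee
The second relation expresses the reducibility found in \cite{chern}. We now prove that \emph{every Killing tensor $T$ of (\ref{metric}) is a polynomial in}
\be\label{gens}
H,\quad D,\quad K,\quad E_{ij},\quad f_\alpha,\quad\mathcal{W}_n\quad(n\in\Lambda).
\ee

Two standard facts will be used. The Killing equation is of finite type, so the Killing tensors of a given rank of an analytic metric are analytic and form a finite-dimensional space. On a space of constant curvature, of any signature, every Killing tensor is a polynomial in the Killing vectors \cite{tak,thom}.

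\subsection{Commutation relations}

The first step is to show that
\be\label{comm}
\{T,L_\alpha^2\}=\{T,\chi\}=\{T,\kappa\}=\{T,\mathcal{C}\}=\{T,f_\alpha\}=0 .
\ee
Set $m_0=1$ and consider the vector fields $X=\{\,\cdot\,,\I\}$ and $Y=\{\,\cdot\,,\mathcal{C}\}$ on the full phase space. The function $\mathcal{C}$ involves the angular variables only through $\kappa$, so $\{\I,\mathcal{C}\}=0$. Hence $X$ and $Y$ commute and are tangent to the mass shell $\I=\mathcal{C}$. By (\ref{shell}), $XT=YT$ on the shell. It follows that $X^jT=Y^jT$ there for all $j$.

Now $YT=K\{T,H\}+H\{T,K\}-2D\{T,D\}$, and $Y$ annihilates $H$, $D$ and $K$. So at each point the powers of $Y$ act on $T$ as the powers of one element of $so(2,1)$, taken in the finite-dimensional representation on Killing tensors of the given rank. For $\mathcal{C}\neq0$ this element is diagonalizable, and its eigenvalues are integer multiples of $\sqrt{-\mathcal{C}}$. Thus $\prod_{j=0}^{j_0}(Y^2+j^2\mathcal{C})\,T=0$ for some $j_0$, and on the shell
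\be\label{ann}
\prod_{j=0}^{j_0}\big(X^2+j^2\,\I\big)\,T=0 .
\ee

The flow of $X$ moves only the angular variables. For large $rp_r$ the equation $\mathcal{C}=\I$ can be solved for $p_t$. So $t$, $r$, $p_r$ and the action--angle variables of Sect.~4.3 are coordinates on an open part of the shell. Expanding $T$ in the angles, we obtain from (\ref{ann})
\be
T_\delta\prod_{j=0}^{j_0}\big(j^2\,\I-(\delta\I)^2\big)=0 .
\ee
By (\ref{nonres}), only the flat harmonics survive. By (\ref{flat}), these commute with $I_a$, $L_\alpha$, $\chi$ and $\kappa$, and hence with $f_\alpha$ and $\I$. Also $YT=XT=0$. Thus (\ref{comm}) holds on an open part of the shell. The brackets in (\ref{comm}) are analytic and homogeneous in the momenta, so they vanish everywhere.

\subsection{Generators}

We work in the separating coordinates of Sect.~3 and remove the variables in three stages.

Since $T$ commutes with $L_\alpha^2$, it is a polynomial integral of the geodesic flow on each sphere $S^{2l_\alpha-1}$ when the other variables are frozen. It is therefore a polynomial in the $L_{AB}$ inside the blocks. Since it also commutes with $\chi$ and $\kappa$, it is a finite sum of elements of $\mathcal{A}$ multiplied by functions of $(t,r,p_t,p_r,\lambda,\pi)$ which are polynomial in the momenta.

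Next, $\kappa$ may be treated as a constant in the equation $\{T,\mathcal{C}\}=0$. The part of $T$ of highest degree in $(p_t,p_r)$ then commutes with $p_t^2/r^2-r^2p_r^2$, the geodesic Hamiltonian of $AdS_2$. So this part is a polynomial in $H$, $D$ and $K|_{\kappa=0}$. Subtracting the same polynomial in $H$, $D$ and $K$ lowers the degree in $(p_t,p_r)$ and preserves the commutation with $\mathcal{C}$ and $\kappa$. By induction,
\be\label{TB}
T=\sum_iB_i\,T_i(\lambda,\pi),\qquad B_i\in\mathcal{A}[H,D,K],
\ee
where the sum is finite and the $T_i$ are polynomial in $\pi$.

Finally, freeze all variables except $(\lambda,\pi)$. Eq.~(\ref{sep}) and the second relation in (\ref{rel}) are $s$ linear equations for the $f_\alpha$, with a nondegenerate Cauchy matrix. They express $f_\alpha$ through $(\lambda,\pi)$, $L_\alpha^2$ and $\mathcal{C}+\kappa^2$. In view of (\ref{comm}), the bracket of $T$ with $f_\alpha$ in the variables $(\lambda,\pi)$ alone vanishes. Hence $T$ is constant on the connected regular level sets of the $f_\alpha$ in these variables.

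In the region of Sect.~4.3 such a level set is the product of the curves $4\pi_a^2=-\Phi(\lambda_a)$. Each curve is connected and symmetric under $\pi_a\to-\pi_a$. So $T$ is even in each $\pi_a$, and after averaging over signs we may assume that the $T_i$ are even as well. Substituting $\pi_a^2=-\Phi(\lambda_a)/4$ into (\ref{TB}) gives
\be
T=G(B_i,L_\alpha^2,f_\alpha;\lambda),
\ee
where $G$ is polynomial in all arguments but $\lambda$. Since $T$ is constant on the level sets, we may replace $\lambda$ by a fixed value $\lambda^0$ on the open set where each $\lambda_a^0$ lies inside its interval of oscillation. On that set $T$ is a polynomial in the functions (\ref{gens}). By analyticity it is so everywhere, which completes the proof.

\subsection{Irreducibility}

If $\Lambda=0$, and in particular if $d\leq12$, the list (\ref{gens}) shows that there are no irreducible Killing tensors of rank above two. By (\ref{five}), there are none of rank three or four for any rotation parameters.

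Now let $\Lambda\neq0$, and let $n$ be a nonzero vector of $\Lambda$ with the smallest $|n|$. Every Killing tensor of rank below $|n|$ is a polynomial in $H,D,K,E_{ij},f_\alpha$, and so commutes with all the $J_\alpha$. The real and imaginary parts of $\mathcal{W}_n$ do not. They are therefore irreducible, and each of them is even functionally independent of all Killing tensors of lower rank. By (\ref{exist}), such tensors exist for every rank $j+3\geq5$ in every dimension $d\geq13$.

\section{Concluding remarks}

We have determined the exact number of independent integrals of the spherical mechanics and of its reduction, together with all Killing tensors of the near horizon metric. The question of \cite{hns} about special rotation parameters has two different answers. In the reduced model only coincidences among the parameters matter. In the unreduced model and in spacetime, the resonances (\ref{lattice}) produce further integrals of arbitrarily high order. These depend on the azimuthal angles, which is why the reduction does not detect them.

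For equal rotation parameters and $N\geq2$, Eq.~(\ref{count}) gives $4N-4$ integrals in odd dimensions and $4N-3$ in even ones. The sets listed by Orekhov \cite{orekhov} are thus complete at zero cosmological constant. The numbers stated for the unreduced models in the concluding section of \cite{gns} and in \cite{dnss} are larger by one and cannot hold for the Hamiltonian (\ref{sph}). The terms proportional to $(\sum_ip_{\phi_i})^2$ contribute an independent frequency.

Polynomials in rotations which are not isometries were used to build Killing tensors by Gray, Odak, Krtou\v{s} and Kubiz\v{n}\'ak \cite{gokk}, notably for generalized Lense--Thirring metrics. The additional ingredient here comes from the near horizon limit. It retains only the value and the first derivative of $a_\alpha/(r^2+a_\alpha^2)$ at the horizon, so two conditions suffice to cancel the phases of different blocks.

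Several cases are not covered. These are the unreduced spherical mechanics at $m_0=0$, where we have only shown that (\ref{count}) is a lower bound, the solutions with vanishing horizon radius, and the backgrounds with a cosmological constant. It would also be worthwhile to study the degeneracies which the $\mathcal{W}_n$ induce in the spectra of fields near a resonant horizon.

\end{document}
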